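\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage{a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inr}[1]{\left\langle #1 \right\rangle}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def \proof {\noindent {\bf Proof.}\ \ }
\def \endproof {{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}}

\begin{document}

\title{Optimal fast embeddings into the Hamming cube}
\author{Claude}
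\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to absolute constants, how many bits a data-oblivious map needs in order to embed subsets of $\R^n$ in the Hamming cube with a given additive error, in terms of their covering numbers and localized Gaussian mean width. The optimal number $m$ of bits is attained by a map that uses linear storage and runs in time $O((n+m)\log m)$. This removes all the logarithmic losses, as well as the restriction on $m$, from a theorem of Dirksen, Mendelson and Stollenwerk. It also sharpens the known bound for the Gaussian matrix.

The upper bound rests on a fast orthogonal matrix that satisfies an uncertainty principle at every level of sparsity, up to a constant proportion of the dimension. From it we build a fast random matrix with the concentration properties of a Gaussian one. The same matrix gives Johnson--Lindenstrauss embeddings into $\ell_2^m$ and $\ell_1^m$ of optimal dimension in time $O(n\log m)$, for every $m\le n$.
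\end{abstract}

\section{Introduction}

A basic step in similarity search and data compression is to replace high-dimensional vectors by short codes from which their distances can be read. The simplest codes are strings of bits, compared through the Hamming distance $d_H$. Given $T\subset\R^n$, we call $f:T\to\{-1,1\}^m$ a \emph{$\delta$-embedding with scale $\omega$} if
\begin{equation}\label{eq:emb}
\sup_{x,y\in T}\big|\,\omega\, d_H(f(x),f(y))-\|x-y\|_2\,\big|\le\delta .
\end{equation}
One would like $f$ to be drawn without looking at $T$, to use few bits, and to be quick to evaluate.

A Gaussian matrix followed by random thresholds does well on the first two counts, but applying it takes $mn$ operations. Structured random matrices are much faster. The guarantees known for them, however, lose logarithmic factors or limit the size of the set. The same tension is familiar from the fast Johnson--Lindenstrauss problem.

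\begin{tcolorbox}
We show that speed costs nothing here. A matrix that is as fast as the Fourier transform yields a binary embedding whose bit complexity cannot be improved by any oblivious map, however slow.
\end{tcolorbox}

Throughout, $c,C,c_0,c_1,\dots$ are positive absolute constants whose values may change between occurrences, and $a\lesssim b$ means $a\le Cb$. We write $g$ and $G$ for a standard Gaussian variable and vector, and set
$$
\ell_*(S)=\E\sup_{x\in S}|\inr{G,x}|,\qquad \cR(S)=\sup_{x\in S}\|x\|_2,\qquad \|X\|_{\psi_2}=\sup_{p\ge2}\frac{\|X\|_{L_p}}{\sqrt p}.
$$
The covering number $\cN(T,\theta)$ is the least number of closed Euclidean balls of radius $\theta$, centered in $T$, that cover $T$. Running times count arithmetic operations.

\subsection{Main results}

For $A\in\R^{m\times n}$ and an independent vector $\tau$ that is uniform in $[-\lambda,\lambda]^m$, let
\begin{equation}\label{eq:f}
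f(x)=\sign(Ax+\tau).
\end{equation}
Dirksen, Mendelson and Stollenwerk \cite{DMSa} proved that if $A$ is Gaussian, then $f$ is a $\delta$-embedding of $T\subset RB_2^n$ with probability at least $1-2\exp(-c\delta^2m/\lambda^2)$, provided that $\lambda\ge CR\sqrt{\log(R/\delta)}$, $\theta\le c\delta/\sqrt{\log(e\lambda/\delta)}$ and
\begin{equation}\label{eq:old}
m\ge C\left(\lambda^2\frac{\log\cN(T,\theta)}{\delta^2}+\lambda\frac{\ell_*^2((T-T)\cap\theta B_2^n)}{\delta^3}\right).
\end{equation}
In \cite{DMSb} they obtained a version of this for their double circulant matrix, which is applied in time $O(n\log n)$. There the constants in all three conditions deteriorate by powers of $\log n$, one needs $m\le n/\mathrm{polylog}(n)$, and the failure probability is polynomial in $1/n$. Our first theorem has none of these losses.

\begin{tcolorbox}
\begin{Theorem}\label{thm:main}
There are absolute constants $c_0,\dots,c_3$ such that for all $n\ge1$ and $m\ge2$ there is a random matrix $A\in\R^{m\times n}$, stored in $O(n+m)$ words and applied in time $O((n+m)\log m)$, with the following property. Let $T\subset RB_2^n$, $0<\delta\le R/2$,
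$$
0<\theta\le c_0\delta,\qquad \lambda\ge c_1R\sqrt{\log(R/\delta)},
$$
and assume that
\begin{equation}\label{eq:m}
m\ge c_2\lambda\left(R\,\frac{\log\cN(T,\theta)}{\delta^2}+\frac{\ell_*^2((T-T)\cap\theta B_2^n)}{\delta^3}\right).
\end{equation}
Then with probability at least $1-2\exp(-c_3\delta^2m/(\lambda R))$, the map \eqref{eq:f} is a $\delta$-embedding of $T$ with scale $\sqrt{2\pi}\lambda/m$.
\end{Theorem}
\end{tcolorbox}

Condition \eqref{eq:m} is weaker even than \eqref{eq:old}: the factor $\lambda^2$ has become $\lambda R$, and $\theta$ may be proportional to $\delta$. Our second theorem says that no further gain is possible. By scaling, we may take $R=1$.

\begin{tcolorbox}
\begin{Theorem}\label{thm:lower}
There are absolute constants $c,C$ such that the following holds. Let $0<\theta\le\delta\le c$, $M\ge\delta^{-4}$, $w\ge0$ and $n\ge C(\delta^{-2}\log M+\theta^{-2}w^2)$. Let $\omega>0$, and let $f:B_2^n\to\{-1,1\}^m$ be any jointly measurable random map. Assume that \eqref{eq:emb} holds with probability at least $1/2$ for each finite $T\subset B_2^n$ that satisfies
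\begin{equation}\label{eq:adm}
\cN(T,\theta)\le M\qquad\text{and}\qquad \ell_*((T-T)\cap\theta B_2^n)\le w .
\end{equation}
Then
$$
m\ge c\sqrt{\log(1/\delta)}\left(\frac{\log M}{\delta^2}+\frac{w^2}{\delta^3}\right).
$$
\end{Theorem}
\end{tcolorbox}

This matches \eqref{eq:m} for the smallest permitted $\lambda$. In particular, in high dimension the optimal number of bits for sets of $M\ge\delta^{-4}$ points in the unit ball is of order $\delta^{-2}\sqrt{\log(1/\delta)}\,\log M$. The optimality is over the class \eqref{eq:adm}; it is not a statement about each individual set.

Let us describe the matrix. Let $N$ be the smallest power of two that is at least $\max\{N_0,m,\min\{n,m^4\}\}$, where $N_0$ is a large absolute constant. Pad $x\in\R^n$ with zeros and cut it into $\lceil n/N\rceil$ pieces $x_l\in\R^N$. Then
\begin{equation}\label{eq:A}
Ax=\sqrt N\,R_mH_ND_\chi\sum_l\cG_lU_lx_l .
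\end{equation}
Here $R_m$ keeps the first $m$ coordinates, $H_N=H_2^{\otimes\log_2N}$ is the orthogonal Walsh--Hadamard matrix, and $D_\chi$ is a fixed diagonal matrix of signs. The $U_l$ are random orthogonal matrices made of Hadamard blocks, a permutation and signs (Sections~\ref{sec:up} and \ref{sec:sub}). The $\cG_l$ multiply small square blocks by truncated Gaussian matrices (Section~\ref{sec:conc}).

\begin{Remark}\label{rem:seed}
The permutation and some of the signs form a \emph{seed}, which is fixed once and does not depend on $T$. All our results hold for every seed that satisfies \eqref{eq:up} below. A uniformly random seed does so with probability at least $1-4\exp(-\min\{m,n^{1/4}\})$. We do not know how to verify this efficiently, so an algorithm that draws the seed at random adds $4\exp(-\min\{m,n^{1/4}\})$ to the failure probabilities. Our constants are large, and we make no claim about the double circulant matrix itself.
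\end{Remark}

\subsection{The Gaussian behavior of the matrix}

The embedding results use only the following properties of $A$.

\begin{Definition}\label{def:gl}
A random matrix $A\in\R^{m\times n}$ is \emph{Gaussian-like with constant $K$} if for all unit vectors $x\in\R^n$, $y\in\R^m$ and every $1$-Lipschitz $\phi:\R\to\R$,
\begin{align}
\|\inr{Ax,y}\|_{\psi_2}&\le K,\tag{G1}\\
\Big\|\sum_{i=1}^m\phi((Ax)_i)-m\,\E\phi(g)\Big\|_{\psi_2}&\le K\sqrt m,\tag{G2}\\
\big\|\,\|Ax\|_2-\sqrt m\,\big\|_{\psi_2}&\le K.\tag{G3}
\end{align}
\end{Definition}

\begin{tcolorbox}
\begin{Theorem}\label{thm:gl}
The matrix \eqref{eq:A} is Gaussian-like with an absolute constant.
\end{Theorem}
\end{tcolorbox}

The proof has three steps. First, we construct a fast orthogonal matrix $V$ under which the images of $k$-sparse vectors are almost orthogonal to all $k$-sparse vectors, for every $k\le cN$. It is a nested product of $O(\log\log N)$ layers. The costs of the layers grow geometrically and their errors decay, so that neither sum produces an extra logarithm. Second, we show that a bounded number of copies of $V$, separated by random signs, give an orthogonal matrix $U$ for which $\sqrt NU$ satisfies (G1). Third, we make the coordinates Gaussian. Multiplying by a diagonal Gaussian matrix would lose a factor $\sqrt{\log N}$, because of the largest coordinate of $Ux$. We multiply square blocks of side about $\log N$ instead, since their operator norms are uniformly controlled.

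\subsection{Fast $\ell_2$-$\ell_2$ and $\ell_2$-$\ell_1$ dimension reduction}

\begin{tcolorbox}
\begin{Corollary}\label{cor:JL}
Let $A$ be the matrix \eqref{eq:A}, let $S\subset S^{n-1}$ and $0<\epsilon<1$. Each of the following holds with probability at least $1-2\exp(-c\epsilon^2m)$.
\begin{description}
\item{$(a)$} If $m\ge C\epsilon^{-2}\ell_*^2(S)$, then $\sup_{x\in S}\big|m^{-1/2}\|Ax\|_2-1\big|\le\epsilon$.
\item{$(b)$} If $m\ge C\epsilon^{-2}\log|S|$, then $\sup_{x\in S}\big|\sqrt{\pi/2}\;m^{-1}\|Ax\|_1-1\big|\le\epsilon$.
\end{description}
\end{Corollary}
\end{tcolorbox}

Part $(a)$ is Gordon's theorem \cite{Gor} for a fast matrix. Applied to the normalized differences of a finite set $T$, the two parts give embeddings into $\ell_2^m$ and $\ell_1^m$ with $m$ of order $\epsilon^{-2}\log|T|$, with no restriction on $|T|$ or $\epsilon$. Applied to $s$-sparse vectors, $(a)$ gives fast restricted isometries with $O(\epsilon^{-2}s\log(en/s))$ rows for every $s$.

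\subsection{Related work}

\textbf{Fast dimension reduction.} The subject began with Ailon and Chazelle \cite{AiC}. Ailon and Liberty \cite{AiL} reached the optimal dimension in time $O(n\log m)$ for $m\le n^{1/2-\zeta}$, with $\zeta>0$ fixed. A barrier near $\sqrt n$ is also present for the constructions based on Kac's walk \cite{JPS,Chi} and for the optimal restricted isometries of \cite{AiR}. Methods based on restricted isometries \cite{KrW,ORS} handle larger sets, but lose logarithms in $m$. The lack of a solution in time $O(n\log n)$ for all parameters is pointed out in \cite{FHL}. Recently Sun and Xu \cite{SuX} obtained Gordon's bound for three randomized Hadamard transforms, up to logarithmic factors that do not involve $n$. For $\ell_1$, the optimal dimension was obtained in \cite{DMSb} when $\epsilon\le\log^{-5/2}n$ and $\log|T|\lesssim\epsilon^2n/\log^6n$; see \cite{ChI} for a faster map when $m$ is small.

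\vspace{0.2cm}\noindent
\textbf{Binary embeddings.} For Gaussian hyperplanes we refer to \cite{PlV,OyR,DMSa}. To our knowledge, \cite{DMSb} has remained the best fast result for general sets. Korakitis and Nakos \cite{KoN} recently studied the different problem of fast inner product estimation when only one of the two vectors is quantized. As for lower bounds, \cite{DMSa} proves $m\gtrsim\delta^{-2}\log M$ for oblivious encodings with arbitrary decoders, building on \cite{AlK}. It also shows that the term $\lambda\ell_*^2/\delta^3$ is needed when $A$ is Gaussian. Theorem~\ref{thm:lower} shows that this term, and the factor $\sqrt{\log(1/\delta)}$, are needed for every oblivious embedding into the cube.

\vspace{0.2cm}\noindent
\textbf{Sources of the methods.} Spreading a vector by small Hadamard-type blocks placed on an expander goes back to \cite{Ind,GLR}, and our nested product is modeled on Spielman's codes \cite{Spi}. Iterating randomized transforms and controlling the $\ell_4$-norm by convex concentration is the method of \cite{AiL}. Passing from sparse vectors to arbitrary ones by random signs is the idea of \cite{KrW,ORS} and of the strong regularity in \cite{DMSb}. A Gaussian multiplier between two flat transforms is used in \cite{LSS,DMSb}. Section~\ref{sec:generic} refines the net argument of \cite{DMSa}, and the proof of Corollary~\ref{cor:JL}$(a)$ follows \cite{LMPV}. Energies of signed measures, which we use in Section~\ref{sec:lower}, are a classical tool in metric embedding; see \cite{CGP} and its references.

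\section{A generic binary embedding result}\label{sec:generic}

We use the following consequence of generic chaining and Talagrand's majorizing measures theorem; see \cite[Sections 8.5 and 8.6]{Ver}.

\begin{Theorem}\label{thm:tal}
Let $(X_t)_{t\in S}$ be a process on a bounded set $S\subset\R^k$ with $\|X_s-X_t\|_{\psi_2}\le K\|s-t\|_2$ for all $s,t$. For $u\ge0$, with probability at least $1-2e^{-u^2}$,
$$
\sup_{s,t\in S}|X_s-X_t|\le CK(\ell_*(S)+u\cR(S)).
$$
\end{Theorem}

If $A$ satisfies (G1), it follows that with probability at least $1-2e^{-u^2}$,
\begin{equation}\label{eq:chevet}
\sup_{z\in S,\,y\in Y}|\inr{Az,y}|\le CK\big(\ell_*(S)\cR(Y)+\ell_*(Y)\cR(S)+u\cR(S)\cR(Y)\big).
\end{equation}
Indeed, we may assume that both sets contain $0$ and have radius $1$. The increments of $\inr{Az,y}$ on $S\times Y$ then have $\psi_2$-norm at most $K(\|z-z'\|_2+\|y-y'\|_2)$.

\begin{tcolorbox}
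\begin{Theorem}\label{thm:generic}
The embedding assertion of Theorem~\ref{thm:main} holds for every random matrix that satisfies {\rm(G1)} and {\rm(G2)}, with constants that depend only on $K$.
\end{Theorem}
\end{tcolorbox}

\proof In this proof, constants may depend on $K$. Assume \eqref{eq:m}, $\theta\le\delta$ and $\lambda\ge R\sqrt{2\log(R/\delta)}\ge R$. We show that the error is at most $C\delta$; the theorem follows on replacing $\delta$ by $\delta/C$. Put
$$
k=\delta m/\lambda,\qquad p=\delta^2m/(\lambda R)\le k,\qquad S=(T-T)\cap\theta B_2^n,
$$
and let $T_\theta\subset T$ be a minimal $\theta$-net. By \eqref{eq:m}, $\log|T_\theta|\le p/c_2$ and $\ell_*^2(S)\le\delta^2k/c_2$.

\vskip0.2cm\noindent\underline{Step 1: two points of the net.}
Fix $x,y\in T_\theta$. Given $A$, the events $\{f(x)_i\ne f(y)_i\}$ are independent. Their probabilities $p_i$ are such that $2\lambda p_i$ is the length of the part of the interval between $(Ax)_i$ and $(Ay)_i$ that lies in $[-\lambda,\lambda]$. So, with $\phi(t)=(|t|-\lambda)_+$,
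$$
\big|2\lambda p_i-|(A(x-y))_i|\big|\le\phi((Ax)_i)+\phi((Ay)_i).
$$
We have $\E\phi(Rg)\le(R^2/\lambda)e^{-\lambda^2/2R^2}\le\delta$. Apply (G2), rescaled, to $|\cdot|$ at $x-y$, and to $\phi$ at $x$ and at $y$. Outside an event of probability $6\exp(-c\delta^2m/R^2)\le6e^{-cp}$,
$$
\Big|\frac{2\lambda}m\sum_ip_i-\sqrt{2/\pi}\,\|x-y\|_2\Big|\le5\delta .
$$
In particular $\sum_ip_i\lesssim mR/\lambda$. By Bernstein's inequality, $d_H(f(x),f(y))$ is within $k$ of $\sum_ip_i$, except with probability $2\exp(-ck^2\lambda/(mR))=2e^{-cp}$. Thus the error for the pair $x,y$ is at most $C\delta$.

\vskip0.2cm\noindent\underline{Step 2: oscillations.}
Fix $x\in T_\theta$. Let $\sigma_i\in[-\lambda,\lambda)$ be the residue of $(Ax)_i+\tau_i$ modulo $2\lambda$. The vector $\sigma$ is uniformly distributed and \emph{independent of $A$}, and $|\sigma_i|\le|(Ax)_i+\tau_i|$. Hence $f(x+z)_i\neq f(x)_i$ forces $|(Az)_i|\ge|\sigma_i|$. Set $\xi_i=\min\{1,\delta^2/\sigma_i^2\}$ and $D={\rm diag}(\sqrt{\xi_i})$. Distinguishing whether or not $|\sigma_i|\le\delta$, we get
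$$
d_H(f(x+z),f(x))\le\sum_i\xi_i+\delta^{-2}\|DAz\|_2^2 .
$$
The $\xi_i\in[0,1]$ are independent and $\E\xi_i\le2\delta/\lambda$, so $\sum_i\xi_i\le4k$ except with probability $e^{-ck}$. Condition on such a $\sigma$. The set $Y=DB_2^m$ has $\cR(Y)\le1$ and $\ell_*(Y)\le2\sqrt k$. By \eqref{eq:chevet} with $u=\sqrt k$, except with probability $2e^{-k}$,
$$
\sup_{z\in S}\|DAz\|_2\lesssim\ell_*(S)+\theta\sqrt k\lesssim\delta\sqrt k .
$$
Therefore $(\lambda/m)\sup_{z\in S}d_H(f(x+z),f(x))\lesssim\delta$.

\vskip0.2cm
If $c_2$ is large, a union bound shows that both steps succeed on the whole net, except with probability $Ce^{-cp}$. After decreasing $c$, this bound may be replaced by $2e^{-cp}$. The triangle inequality completes the proof.
\endproof

\section{A fast uncertainty principle}\label{sec:up}

Let $N=2^\nu\ge N_0$. For real $k\ge1$, let $\Sigma_k$ be the set of vectors in $B_2^N$ with at most $k$ nonzero coordinates. A \emph{sign matrix} is a diagonal matrix of independent symmetric signs.

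\begin{tcolorbox}
\begin{Theorem}\label{thm:up}
There are absolute constants $C_0$ and $0<\alpha<1/2$, and a random orthogonal matrix $V\in\R^{N\times N}$, with the following properties. It is stored in $O(N)$ words, and $V$ and $V^T$ are applied in time $O(N\log N)$. With probability at least $1-4\exp(-N^{1/4})$,
\begin{equation}\label{eq:up}
\sup_{x,y\in\Sigma_k}|\inr{Vx,y}|\le C_0(k/N)^\alpha\qquad\text{for every }k\ge1 .
\end{equation}
\end{Theorem}
\end{tcolorbox}

For a power of two $L\le N$, divide $\{1,\dots,N\}$ into consecutive \emph{$L$-blocks} of length $L$, and let $B_L={\rm Id}_{N/L}\otimes H_L$. Let $\cK(h,L)$ be the set of vectors in $B_2^N$ that are supported on at most $h$ of these blocks. It increases with $L$ and is invariant under changes of signs. For a matrix $O$, set
$$
\eta(O;h,L)=\sup_{x,y\in\cK(h,L)}|\inr{Ox,y}| .
$$

\subsection{One layer}

\begin{Lemma}\label{lem:perm}
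Let $L\ge4$ and $hL^4\le N$. With probability at least $1-e^{-h}$, a uniformly random permutation $\pi$ satisfies
\begin{equation}\label{eq:exp}
|\pi(S)\cap S'|<6h\quad\text{whenever $S$ and $S'$ are unions of $h$ $L$-blocks.}
\end{equation}
\end{Lemma}

\proof A given pair $S,S'$ violates \eqref{eq:exp} with probability at most
$$
\binom{hL}{6h}\Big(\frac{hL}N\Big)^{6h}\le\Big(\frac{hL^2}N\Big)^{6h}\le\Big(\frac hN\Big)^{3h}.
$$
There are at most $(eN/hL)^{2h}\le(N/h)^{2h}$ pairs, and $h/N\le1/e$.
\endproof

The next lemma is the core of the construction. At a small additive cost, one layer divides by $q$ the number of blocks that the inner matrix has to handle.

\begin{Lemma}\label{lem:layer}
Let $q\ge2$ and $h\ge2q$ be powers of two with $q^{16}\le N/h\le q^{32}$, and let $L=q^4$. Let $\Pi$ be the matrix of a permutation $\pi$ that satisfies \eqref{eq:exp}, let $O$ be a fixed orthogonal matrix, and let $D,D'$ be independent sign matrices. With probability at least $1-e^{-h}$,
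$$
\eta\big(\Pi^TB_LD'ODB_L\Pi;\,h,L\big)\le\eta(O;\,h/q,L)+Cq^{-1/3}.
$$
\end{Lemma}

\proof Put $r_a=2^ah/(2q)$ for $a\ge0$, and $\Gamma(u,v)=\inr{ODB_Lu,D'B_Lv}$. We have to bound $\Gamma(\Pi x,\Pi y)$ for $x,y\in\cK(h,L)$.

\vskip0.2cm\noindent\underline{Step 1: a decomposition.}
Let $x$ be supported on a union $S$ of $h$ blocks. Call a block \emph{heavy} if it contains more than $12q$ points of $\pi(S)$. Since $12qr_0=6h$ and $r_0\le h$, \eqref{eq:exp} shows that there are fewer than $r_0$ heavy blocks. By \eqref{eq:exp} again, together they contain fewer than $6h$ points of $\pi(S)$.

Rank the remaining points of $\pi(S)$ by decreasing $|(\Pi x)_i|$. Let $x_0$ be the restriction of $\Pi x$ to the heavy blocks and to the points of rank at most $r_0$. For $a\ge1$, let $x_a$ be its restriction to the points of rank in $(r_{a-1},r_a]$. Then $\Pi x=\sum_ax_a$. As $N/r_0\le2q^{33}$, there are $O(\log q)$ pieces. They have three properties.
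\begin{description}
\item{$(1)$} $B_Lx_0\in\cK(h/q,L)$, because $x_0$ meets at most $2r_0=h/q$ blocks.
\item{$(2)$} For $a\ge1$ and $r=r_{a-1}$, we have $x_a\in{\rm conv}(X_r)$. Here $X_r$ is the set of vectors with entries in $\{0,\pm r^{-1/2}\}$ that have at most $r$ nonzero entries in all, and at most $12q$ in each block.
\item{$(3)$} For $a\ge1$ and $r=r_{a-1}$, the vector $x_{\le a}=x_0+\dots+x_a$ belongs to $\Sigma_{13qr}$, because $6h+r_a\le(12q+2)r$. So does $x_{\le a-1}$.
\end{description}
Decompose $\Pi y$ in the same way. Then
\begin{equation}\label{eq:tele}
\Gamma(\Pi x,\Pi y)=\Gamma(x_0,y_0)+\sum_{a\ge1}\big(\Gamma(x_a,y_{\le a})+\Gamma(x_{\le a-1},y_a)\big).
\end{equation}
By $(1)$, the first term is at most $\eta(O;h/q,L)$ in absolute value.

\vskip0.2cm\noindent\underline{Step 2: a union bound.}
Fix $r=r_{a-1}\le N$. Taking a $1/2$-net on each support gives a set $Y_r\subset B_2^N$ with $\Sigma_{13qr}\subset2\,{\rm conv}(Y_r)$. Since $N/r\le2q^{33}$,
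$$
\log|X_r|+\log|Y_r|\lesssim qr\log q .
$$
Let $u\in X_r$ and $v\in Y_r$. Given $D'$, the variable $\Gamma(u,v)$ is a Rademacher sum with coefficients $(B_Lu)_i(O^TD'B_Lv)_i$. The Euclidean norm of these coefficients is at most
$$
\|B_Lu\|_\infty\le\frac{12q}{\sqrt{rL}}=\frac{12}{q\sqrt r}.
$$
By Hoeffding's inequality and a union bound, except with probability $\frac14e^{-2qr}$,
$$
\max_{u\in X_r,\,v\in Y_r}|\Gamma(u,v)|\lesssim\frac{\sqrt{qr\log q}}{q\sqrt r}=\sqrt{\frac{\log q}q}.
$$
The same holds for $\Gamma(v,u)$, with the roles of $D$ and $D'$ exchanged. Since $2qr_a=2^ah$, all the exceptional probabilities add up to at most $e^{-h}$. By $(2)$, $(3)$ and bilinearity, the sum in \eqref{eq:tele} is then at most $Cq^{-1/2}\log^{3/2}q\lesssim q^{-1/3}$ in absolute value, for all $x$ and $y$.
\endproof

\subsection{Proof of Theorem~\ref{thm:up}}

Define integers by $u_1=16$, $t_j=\lfloor u_j/16\rfloor$ and $u_{j+1}=u_j+t_j$, and set
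$$
q_j=2^{t_j},\qquad L_j=q_j^4,\qquad h_j=N2^{-u_j}.
$$
Then $16t_j\le u_j\le32t_j$, so $\frac{33}{32}u_j\le u_{j+1}\le\frac{17}{16}u_j$. Also $h_{j+1}=h_j/q_j$ and $L_{j+1}\ge L_j$. Let $J$ be the first index with $u_J\ge3\nu/4$, so that $u_J<\nu$. Take one uniformly random permutation matrix $\Pi$ and independent sign matrices $D_j,D_j'$; these form the seed. Define
$$
V_J=H_N,\qquad V_j=\Pi^TB_{L_j}D_j'\,V_{j+1}\,D_jB_{L_j}\Pi\quad(j<J),\qquad V=V_1 .
$$
Applying $V$ or $V^T$ costs $O(N\log N+N\sum_{j<J}t_j)=O(N\log N)$ operations, because $\sum_{j<J}t_j=u_J-u_1<\nu$. Since $J=O(\log\log N)$, the seed occupies $O(N)$ words.

Let $\eta_j=\eta(V_j;h_j,L_j)$. The entries of $H_N$ are $\pm N^{-1/2}$, while $L_J\le2^{u_J/4}$ and $\nu\le4u_J/3$. Hence
$$
\eta_J\le h_JL_J/\sqrt N\le2^{\nu/2-3u_J/4}\le2^{-u_J/12}.
$$
For $j<J$ we have $h_j>N^{1/4}\ge2q_j$. Apply Lemma~\ref{lem:perm}, and then Lemma~\ref{lem:layer} conditionally on $\Pi$ and $V_{j+1}$. Except with probability $\sum_{j<J}2e^{-h_j}\le4\exp(-N^{1/4})$, we get $\eta_j\le\eta_{j+1}+Cq_j^{-1/3}$ for all $j<J$. As $q_j\ge2^{u_j/32}$ and the $u_j$ are distinct integers,
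$$
\eta_j\lesssim2^{-u_j/96}\qquad\text{for all }j\le J .
$$

If $k/N>2^{-80}$, then \eqref{eq:up} holds for a suitable $C_0$ because $V$ is orthogonal. Otherwise, let $j$ be the largest index with $k/N\le2^{-5u_j}$. Then $j<J$ and $k/N>2^{-5u_{j+1}}\ge2^{-6u_j}$. For $x,y\in\Sigma_k$ we have $\inr{Vx,y}=\inr{V_jx',y'}$, where $x',y'$ are the images of $x,y$ under the first $j-1$ layers on the respective sides. The $i$-th layer enlarges supports by a factor of at most $L_i$. So $x'$ and $y'$ have at most
$$
kL_1\cdots L_{j-1}\le k2^{4u_j}\le h_j
$$
nonzero coordinates, and they lie in $\cK(h_j,L_j)$. Thus $|\inr{Vx,y}|\le\eta_j\lesssim(k/N)^{1/576}$, and we may take $\alpha=1/576$.
\endproof

\section{A fast subgaussian rotation}\label{sec:sub}

From now on, fix a realization of $V$ that satisfies \eqref{eq:up}. Let $r=\lceil1/(2\alpha)\rceil$. With fresh independent sign matrices $D_0,\dots,D_{r+1}$, set
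$$
\Phi=H_ND_{r+1}\,VD_r\cdots VD_1,\qquad U=\widetilde\Phi^TD_0\Phi,
$$
where $\widetilde\Phi$ is an independent copy of $\Phi$ with the same $V$. The matrix $U$ is orthogonal and is applied in time $O(N\log N)$.

\begin{tcolorbox}
\begin{Theorem}\label{thm:sub}
For all unit vectors $x,y\in\R^N$, we have $\|\inr{Ux,y}\|_{\psi_2}\le C/\sqrt N$.
\end{Theorem}
\end{tcolorbox}

We use Talagrand's convex concentration inequality (see \cite[Chapter 4]{Led}) in the following form. If $F\ge0$ is convex and $\beta$-Lipschitz on $\R^N$, and $\eps$ is a vector of independent symmetric signs, then for $p\ge2$,
\begin{equation}\label{eq:convex}
\|F(\eps)\|_{L_p}\le{\rm Med}\,F(\eps)+C\beta\sqrt p .
\end{equation}
All distances to sets below are Euclidean.

\vskip0.2cm
\proof We show that $\|\inr{Ux,y}\|_{L_p}\lesssim\sqrt{p/N}$. This is obvious for $p>N$. Fix $2\le p\le N$, and put
$$
\Lambda=(N/p)^{1/4}\ge1,\qquad\beta=\Lambda/\sqrt N,\qquad e(z)=\dist(z,\beta B_\infty^N).
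$$
Note that $\beta\sqrt p=1/\Lambda$. Clipping the coordinates of a unit vector $z$ at $\pm\beta$ gives $z=a+b$, where
\begin{equation}\label{eq:clip}
\|a\|_2=e(z),\qquad a\in\Sigma_{N/\Lambda^2},\qquad\|b\|_2\le1,\qquad\|b\|_\infty\le\beta .
\end{equation}

\noindent\underline{Step 1: contraction.}
We claim that for a fixed unit vector $z$ and a sign matrix $D$,
\begin{equation}\label{eq:contr}
\|e(VDz)\|_{L_p}\le C\Lambda^{-2\alpha}e(z)+C/\Lambda .
\end{equation}
At most $4N/\Lambda^2$ coordinates of $VDa$ exceed $\beta/2$ in absolute value. So \eqref{eq:up} gives
$$
\dist(VDa,\tfrac\beta2B_\infty^N)\le C\Lambda^{-2\alpha}e(z).
$$
Next, let $v$ be a row of $V$. At most $N/\Lambda$ of its entries exceed $\sqrt{\Lambda/N}$ in absolute value, and by \eqref{eq:up} their Euclidean norm is at most $C_0\Lambda^{-\alpha}$. Hence
$$
\sum_iv_i^2b_i^2\le C_0^2\Lambda^{-2\alpha}\beta^2+\Lambda/N\lesssim\Lambda^{-2\alpha}\beta^2 .
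$$
By Khintchine's inequality with the exponent $\gamma=4/\alpha$,
$$
\E\dist^2(VDb,\tfrac\beta2B_\infty^N)\le(\beta/2)^{2-\gamma}\sum_i\E|(VDb)_i|^\gamma\lesssim N\beta^2\Lambda^{-4}=\Lambda^{-2}.
$$
This distance is a convex, $\beta$-Lipschitz function of the signs. By \eqref{eq:convex}, its $L_p$-norm is at most $C/\Lambda$. Adding the two distances proves \eqref{eq:contr}.

Now iterate \eqref{eq:contr} $r$ times, starting from $e(x)\le1$. Since $r$ is an absolute constant and $2\alpha r\ge1$, the vector $z=VD_r\cdots VD_1x$ satisfies $\|e(z)\|_{L_p}\lesssim1/\Lambda$.

\vskip0.2cm\noindent\underline{Step 2: the $\ell_4$-norm.}
Condition on $z$ and write $z=a+b$ as in \eqref{eq:clip}. Since $\E\|H_ND_{r+1}b\|_4^4\le3/N$, zero is a median of the distance from $H_ND_{r+1}b$ to $(6/N)^{1/4}B_4^N$. By \eqref{eq:convex}, this distance has $L_p$-norm at most $C/\Lambda$. Moreover, if $\|v\|_4^4\le6/N$, then the coordinates of $v$ that exceed $\beta$ in absolute value have squared Euclidean norm at most $6/(N\beta^2)=6/\Lambda^2$. Altogether, $\Phi x=a_1+b_1$ with
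$$
\big\|\,\|a_1\|_2\big\|_{L_p}\lesssim1/\Lambda,\qquad\|b_1\|_\infty\le\beta,\qquad\|b_1\|_4^4\le6/N .
$$
There is an independent decomposition $\widetilde\Phi y=a_2+b_2$ with the same bounds.

\vskip0.2cm\noindent\underline{Step 3: the middle signs.}
We have $\inr{Ux,y}=\inr{D_0(a_1+b_1),a_2+b_2}$. Use the Cauchy--Schwarz inequality for the term with $a_1$ and $a_2$, and Khintchine's inequality for the other three. The $L_p$-norm with respect to $D_0$ is at most
$$
\|a_1\|_2\|a_2\|_2+\sqrt p\,\beta\big(\|a_1\|_2+\|a_2\|_2\big)+\sqrt p\,\|b_1\|_4\|b_2\|_4 .
$$
By independence, the $L_p$-norm of this expression is at most $C\Lambda^{-2}=C\sqrt{p/N}$.
\endproof

\section{Concentration of the block Gaussian operator}\label{sec:conc}

Let $d$ be the smallest power of two with $d\ge\log N$. We view $v\in\R^N$ as a sequence $(v^j)$ of $N/d^2$ matrices of size $d\times d$, in accordance with $H_N=H_{N/d^2}\otimes H_d\otimes H_d$. Let $G^j$ be independent standard Gaussian $d\times d$ matrices, and let $\bar G^j$ be obtained from $G^j$ by clipping its singular values at $4\sqrt d$. Clipping is the Hilbert--Schmidt projection onto a symmetric convex set, so it is odd and $1$-Lipschitz. Define
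$$
\cG v=\big(d^{-1/2}\bar G^jv^j\big)_j,\qquad\text{so that}\qquad\|\cG\|_{2\to2}\le4 .
$$
Let $D_\chi$ multiply each $v^j$ entrywise by the matrix of signs $\sqrt dH_d$. In \eqref{eq:A}, the $U_l$ and $\cG_l$ are independent copies of $U$ and $\cG$, with a common $V$. This completes the definition of $A$.

The operator $\cG$ is stored in $N$ words and applied in time $O(Nd)$. So $A$ takes $O(n+N)$ words and time $O((n+N)\log N)$. Since $N\lesssim n+m$ and $\log N\lesssim\log m$, these are the bounds in Theorem~\ref{thm:main}. The estimate in Remark~\ref{rem:seed} follows from Theorem~\ref{thm:up} and $N\ge\min\{n,m^4\}$.

\begin{Lemma}\label{lem:op}
There is an absolute constant $K$ such that every $x\in\R^N$ admits a decomposition $\sqrt NUx=v'+v''$ with
$$
\max_j\|(v')^j\|_{2\to2}\le K\sqrt d\,\|x\|_2\qquad\text{and}\qquad\big\|\,\|v''\|_2\big\|_{\psi_2}\lesssim\|x\|_2 .
$$
\end{Lemma}

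\proof Assume that $\|x\|_2=1$, and let $v=\sqrt NUx$. Let $s_1\ge s_2\ge\cdots$ be the singular values of all the blocks of $v$, followed by zeros. Let $S_k$ be the set of $y\in B_2^N$ whose blocks have total rank at most $k$. Then $(\sum_{i\le k}s_i^2)^{1/2}=\sup_{y\in S_k}\inr{v,y}$. Since $d\ge\log N$,
$$
\ell_*(S_k)\le\sqrt k\;\E\max_j\|G^j\|_{2\to2}\lesssim\sqrt{kd}.
$$
Given $u>0$, take $k=\lceil u^2/d\rceil$. By Theorems~\ref{thm:tal} and \ref{thm:sub}, with probability at least $1-2e^{-u^2}$ we have $\sum_{i\le k}s_i^2\le K^2kd$, for an absolute constant $K$. On that event $s_k\le K\sqrt d$.

Define $v'$ by clipping all singular values at $K\sqrt d$. On the same event, $\|v''\|_2^2\le\sum_{i<k}s_i^2$. This sum is zero if $k=1$. If $k\ge2$, it is at most $K^2kd\le2K^2u^2$.
\endproof

Write $\E_\cG$ for the expectation over the $\cG_l$, with the $U_l$ held fixed.

\begin{Lemma}\label{lem:conc}
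If $\|x\|_2=1$ and $F:\R^m\to\R$ is $1$-Lipschitz, then $\|F(Ax)-\E_\cG F(Ax)\|_{\psi_2}\le C$.
\end{Lemma}

\proof Write $v_l=\sqrt NU_lx_l=v_l'+v_l''$ as in Lemma~\ref{lem:op}, and let $e_l=\|v_l''\|_2$. Condition on the $U_l$, and let $\Psi$ be any $1$-Lipschitz function on $\R^N$. The variable $\Psi(\cG_lv_l')$ is a $K\|x_l\|_2$-Lipschitz function of the Gaussian entries, and it differs from $\Psi(\cG_lv_l)$ by at most $4e_l$. Hence
$$
\Psi(\cG_lv_l)-\E_\cG\Psi(\cG_lv_l)=\Delta'+\Delta'',
$$
where both terms are centered, $|\Delta''|\le8e_l$, and $\E_\cG e^{t\Delta'}\le\exp(t^2K^2\|x_l\|_2^2/2)$ by Gaussian concentration. By the Cauchy--Schwarz inequality, for all real $t$,
$$
\E_\cG e^{t(\Delta'+\Delta'')}\le\exp(t^2K^2\|x_l\|_2^2)\cosh(16te_l).
$$
Now reveal $\cG_1,\cG_2,\dots$ in turn. Given the past, each martingale difference of $F(Ax)$ has the form just considered, with $\Psi$ an average of translates of $F(R_mH_ND_\chi\,\cdot)$. Therefore
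$$
\E_\cG\exp\big(t(F(Ax)-\E_\cG F(Ax))\big)\le e^{t^2K^2}\prod_l\cosh(16te_l).
$$
The $e_l$ are independent, and $\E\cosh(16te_l)\le\exp(Ct^2\|x_l\|_2^2)$ by Lemma~\ref{lem:op}. Integrating over the $U_l$ gives the bound $\exp(Ct^2)$.
\endproof

\begin{Lemma}\label{lem:marg}
Let $\|x\|_2=1$, and define $Z$ in the same way as $Ax$, but without clipping the Gaussian matrices. Given the $U_l$, each coordinate of $Z$ is standard Gaussian, and $\E_\cG\|Ax-Z\|_2^2\le1$.
\end{Lemma}

\proof Restrict a row of $H_ND_\chi$ to one block. The result is a matrix $Q$ that is obtained from $\sqrt{d/N}\,H_d$ by changing the signs of rows and columns. So $Q^TQ=(d/N)\,{\rm Id}$. The contribution $d^{-1/2}\inr{Q,G_l^jv_l^j}$ of this block is a centered Gaussian variable with variance
$$
d^{-1}\|Q(v_l^j)^T\|_{HS}^2=\|v_l^j\|_{HS}^2/N .
$$
These contributions are independent, and their variances add up to $\|x\|_2^2=1$.

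For the second claim, recall that $\PP(\|G^j\|_{2\to2}>2\sqrt d+t)\le e^{-t^2/2}$. This gives $\E\|G^j-\bar G^j\|_{2\to2}^2\le2e^{-2d}$. The differences $G_l^j-\bar G_l^j$ are independent and centered, so $\E_\cG\|Ax-Z\|_2^2\le2e^{-2d}N/d\le1$.
\endproof

\subsection{Proofs of Theorems~\ref{thm:gl} and \ref{thm:main}}

Fix a unit vector $x$. We apply Lemma~\ref{lem:conc} three times.

For (G1), take $F=\inr{\cdot,y}$. Then $\E_\cG F(Ax)=0$ by symmetry.

For (G2), take $F(z)=m^{-1/2}\sum_i\phi(z_i)$. By Lemma~\ref{lem:marg}, $|\E_\cG F(Ax)-\sqrt m\,\E\phi(g)|\le1$.

For (G3), take $F=\|\cdot\|_2$ and let $\mu=\E_\cG\|Ax\|_2$. By Lemma~\ref{lem:marg}, $(\E_\cG\|Ax\|_2^2)^{1/2}$ is within $1$ of $\sqrt m$. Hence
$$
|\mu-\sqrt m|\le1+\big(\E_\cG(\|Ax\|_2-\mu)^2\big)^{1/2}.
$$
By Jensen's inequality, the last term has $\psi_2$-norm at most $\|\,\|Ax\|_2-\mu\|_{\psi_2}\le C$.

This proves Theorem~\ref{thm:gl}. Theorem~\ref{thm:main} now follows from Theorem~\ref{thm:generic}.
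\endproof

\subsection{Proof of Corollary~\ref{cor:JL}}

Part $(b)$ follows from (G2) with $\phi=|\cdot|$ and a union bound. For $(a)$, it suffices to show that for unit vectors $x\neq\pm y$ and $u\ge1$,
\begin{equation}\label{eq:incr}
\PP\big(\,|\,\|Ax\|_2-\|Ay\|_2|>Cu\|x-y\|_2\big)\le6e^{-u^2}.
\end{equation}
Indeed, Theorem~\ref{thm:tal} and (G3) then give $\sup_{x\in S}|\,\|Ax\|_2-\sqrt m|\lesssim\ell_*(S)+u$ except with probability $4e^{-u^2}$, and we take $u=c\epsilon\sqrt m$.

If $u\ge c\sqrt m$, then \eqref{eq:incr} follows from (G3) applied to $x-y$. Otherwise, let $a$ and $b$ be the orthonormal vectors obtained by normalizing $x+y$ and $x-y$. By (G3), except with probability $6e^{-u^2}$, we have $\|Ax\|_2\ge\sqrt m/2$ and $|\,\|A(a\pm b)\|_2^2-2m|\lesssim u\sqrt m$. By polarization, $|\inr{Aa,Ab}|\lesssim u\sqrt m$. Hence
$$
\big|\,\|Ax\|_2^2-\|Ay\|_2^2\big|=\|x+y\|_2\|x-y\|_2|\inr{Aa,Ab}|\lesssim u\sqrt m\,\|x-y\|_2 .
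$$
Dividing by $\|Ax\|_2+\|Ay\|_2$ gives \eqref{eq:incr}.
\endproof

\section{Optimality of the bit complexity}\label{sec:lower}

Call a finite set $T\subset B_2^n$ \emph{admissible} if it satisfies \eqref{eq:adm}. Any set of at most $M$ points of $B_2^n$ whose mutual distances exceed $\theta$ is admissible. Theorem~\ref{thm:lower} follows from the three estimates
\begin{equation}\label{eq:three}
\omega m\gtrsim\sqrt{\log(1/\delta)},\qquad\frac1\omega\gtrsim\frac{\log M}{\delta^2},\qquad\frac1\omega\gtrsim\frac{w^2}{\delta^3}.
\end{equation}

\subsection{The diameter of the cube}

Let $k$ be the largest odd integer with $9^k\le1/\delta$, and let $P(z)=\sum_{l=1}^k\kappa_lz^l$ be the Chebyshev polynomial of degree $k$. Then $\sum_l\kappa_l=1$ and $\sum_l|\kappa_l|\le3^k$. Put $I=\lceil1/\delta\rceil$, take orthonormal vectors $e_{l,i}$, and let
$$
T=\{\sqrt{l/k}\;e_{l,i}:\ 1\le l\le k,\ 1\le i\le I\}.
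$$
This set is admissible, so some realization of $f$ is a $\delta$-embedding of it. Let $\mu$ be the signed measure that gives mass $\kappa_l/I$ to the point $\sqrt{l/k}\,e_{l,i}$. It has total mass $1$, and therefore
$$
\iint d_H(f(x),f(y))\,d\mu\,d\mu=\frac12\Big(m-\Big\|\int f\,d\mu\Big\|_2^2\Big)\le\frac m2 .
$$
Replacing $\omega d_H$ by the Euclidean distance costs at most $\delta9^k\le1$. The pairs with $x=y$ account for a correction of at most $\sqrt2\,9^k/I\le2$. Hence
$$
\frac{\omega m}2+3\ge\sum_{l,l'}\kappa_l\kappa_{l'}\sqrt{\frac{l+l'}k}=\frac1{2\sqrt{\pi k}}\int_0^\infty\frac{1-P(e^{-t})^2}{t^{3/2}}\,dt,
$$
where we used $\sqrt a=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{-at})t^{-3/2}dt$. If $e^{-t}=\cos\varphi$, the numerator equals $\sin^2k\varphi$. It is nonnegative, and it is at least $1/2$ for $\pi/4k\le\varphi\le\pi/2k$. Since $t/\varphi^2\to1/2$ as $\varphi\to0$, the integral is at least $ck$. For small $\delta$ we obtain $\omega m\gtrsim\sqrt k$, which is the first estimate in \eqref{eq:three}.

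\subsection{An influential subspace}

For the other two estimates, we show that an accurate embedding depends strongly on a subspace whose dimension is controlled by $1/\omega$. A \emph{$\Sigma$-pair} is a jointly Gaussian pair $(G,G')$ of standard Gaussian vectors in $\R^n$ with cross-covariance $\Sigma$. We write $(G,G_\rho)$ for a $\rho\,{\rm Id}$-pair, and $P_E$ for the orthogonal projection onto $E$.

\begin{Lemma}\label{lem:core}
Let $a:\R^n\to\{0,1\}^m$ be measurable with $\omega\|a\|_1\le2s$ everywhere, and set $\Delta(z,z')=\omega\|a(z)-a(z')\|_1$. Assume that
\begin{equation}\label{eq:mean}
\big|\E\Delta(G,G_\rho)-s\sqrt{2-2\rho}\big|\le s/400\qquad\text{for }\rho\in\{0,1/20\}.
\end{equation}
Then there is a subspace $E$ with $\dim E\le2400s/\omega$ such that for every $t\in[0,1]$:
\begin{description}
\item{$(a)$} a $tP_E$-pair satisfies $\E\Delta(G,G')\le\E\Delta(G,G_0)-ts/5$;
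\item{$(b)$} an $({\rm Id}-tP_E)$-pair satisfies $\E\Delta(G,G')\ge ts/5$.
\end{description}
\end{Lemma}

\proof Let $\Sigma$ be diagonal in an orthonormal basis, with eigenvalues $\sigma_j\in[0,1]$. Expand each $a_i$ in the normalized Hermite polynomials for that basis (see \cite[Chapter 11]{ODo}), and let $W_\beta=\omega\sum_i\hat a_i(\beta)^2$ for each multi-index $\beta$. Then $\sum_\beta W_\beta\le2s$, and a $\Sigma$-pair satisfies
\begin{equation}\label{eq:herm}
\E\Delta(G,G')=2\sum_\beta W_\beta\Big(1-\prod_j\sigma_j^{\beta_j}\Big).
\end{equation}
The total weight in degree one is $W=\omega\sum_i\|v_i\|_2^2$, where $v_i=\E a_i(G)G$. For $\rho=1/20$, \eqref{eq:mean} and \eqref{eq:herm} give
$$
\frac{s\rho}{\sqrt2}-\frac s{200}\le\E\Delta(G,G_0)-\E\Delta(G,G_\rho)\le2\rho W+4s\rho^2,
$$
and so $W\ge s/5$.

Let $\pi_i=\E a_i(G)$, so that $\omega\sum_i\pi_i\le2s$. By H\"older's inequality, $\|v_i\|_2^2\le\sqrt3\,\pi_i^{3/2}$. Thus the indices with $\pi_i\le1/1200$ contribute at most $s/10$ to $W$. There are at most $2400s/\omega$ other indices; let $E$ be the span of their vectors $v_i$. Then $\omega\sum_i\|P_Ev_i\|_2^2\ge s/10$. Both claims follow from \eqref{eq:herm}, by keeping only the terms of degree one in the directions of $E$.
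\endproof

We apply the lemma as follows. Fix $2\delta\le s\le1/2$, and let $z\in\R^n$ \emph{represent} the point $x=sz/\sqrt n$. For a realization of $f$, let $a(z)$ be the indicator of the coordinates in which $f(x)$ and $f(0)$ differ, provided that $x\in B_2^n$ and $\omega d_H(f(x),f(0))\le2s$. Otherwise let $a(z)=0$. Then $\Delta\le4s$. Suppose that $\|z\|_2,\|z'\|_2\le\frac32\sqrt n$, and that $f$ is a $\delta$-embedding of a set containing $0$ and the represented points $x,x'$. In that case $\Delta(z,z')=\omega d_H(f(x),f(x'))$.

Our test set $T$ will consist of $0$ and the points represented by $k$ independent copies of a random configuration of vectors. We will define when a configuration is \emph{good} for $f$. We will also exhibit an event of probability at least $0.9$, depending only on the configurations, on which $T$ is admissible and \eqref{eq:emb} implies that all $k$ configurations are good. By Fubini's theorem, there is then a realization of $f$ for which all of them are good with probability at least $0.45>1/e$. For this realization, by independence,
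\begin{equation}\label{eq:yao}
\PP(\text{one given configuration is not good})\le1/k .
\end{equation}

\subsection{The entropy term}

Take $s=1/2$ and $k=\lfloor M/4\rfloor$. A configuration is a triple $(G,G_0,G_{1/20})$, where $G_0$ and $G_{1/20}$ are independent given $G$. It is good if
\begin{equation}\label{eq:good}
\big|\Delta(G,G_\rho)-s\sqrt{2-2\rho}\big|\le2\delta\qquad\text{for }\rho\in\{0,1/20\}.
\end{equation}
Since $n\ge C\delta^{-2}\log M$, with probability at least $0.9$ all the distances in $T$ are within $\delta$ of their root mean squares, which are at least $s$. On this event $T$ is admissible and \eqref{eq:emb} implies \eqref{eq:good}. So we may fix a realization of $f$ that satisfies \eqref{eq:yao}.

The left-hand side of \eqref{eq:mean} is then at most $2\delta+2/k\le3\delta$, and Lemma~\ref{lem:core} provides a subspace $E$. Let $t=100\delta$ and let $(G,G')$ be a $tP_E$-pair. By $(a)$, $\E\Delta(G,G')\le s\sqrt2-7\delta$. Hence the event $\{\Delta<s\sqrt2-2\delta\}$ has probability at least $5\delta$ for this pair. For an independent pair, its probability is at most $1/k$. The density of the first law with respect to the second has second moment $(1-t^2)^{-\dim E}\le e^{2t^2\dim E}$. By the Cauchy--Schwarz inequality,
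$$
e^{2t^2\dim E}\ge25\delta^2k\ge\sqrt M .
$$
Therefore $1/\omega\gtrsim\dim E\gtrsim\delta^{-2}\log M$, which is the second estimate in \eqref{eq:three}.

\subsection{The local term}

Take $s=2000\delta$, $k=10^4$, $\sigma=\theta/(3s)$ and $p=c_1w^2/\theta^2$, where $c_1$ is a small absolute constant. We may assume that $p\ge4\log k$. Otherwise $w\lesssim\delta$, and the third estimate in \eqref{eq:three} follows from the second.

A configuration now consists of a triple as before, an independent vector $Y\sim N(0,(1-\sigma^2){\rm Id})$, and the vectors $Y+\sigma Z_j$ for $j\le\lceil e^p\rceil$, where the $Z_j$ are independent standard Gaussian vectors. It is good if \eqref{eq:good} holds and $\Delta(Y,Y+\sigma Z_j)\le2\delta$ for all $j$.

We have $\log|T|\lesssim p$, and $n\ge Cw^2/\theta^2$. So with probability at least $0.9$, all the vectors involved, including the $Z_j$, have norm at most $\frac32\sqrt n$, and the distances relevant to \eqref{eq:good} are within $\delta$ of their root mean squares. On this event, the point represented by $Y+\sigma Z_j$ is within $\theta/2$ of the one represented by $Y$. Thus $\cN(T,\theta)\le4k+1\le M$. Also $\ell_*((T-T)\cap\theta B_2^n)\le C\theta\sqrt{\log|T|}\le w$ if $c_1$ is small. Hence $T$ is admissible, and \eqref{eq:emb} implies that every configuration is good.

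Fix a realization of $f$ that satisfies \eqref{eq:yao}. As $2\delta+4s/k\le s/400$, Lemma~\ref{lem:core} provides a subspace $E$. Let $Z$ be a fresh standard Gaussian vector, and set
$$
\psi(y)=\PP\big(\Delta(y,y+\sigma Z)>2\delta\big).
$$
If $\psi(Y)>e^{-p}$, the configuration fails to be good with conditional probability at least $1/2$. Therefore $\PP(\psi(Y)>e^{-p})\le2/k$.

Obtain $Y'$ from $Y$ by resampling its component in $E$. Then $G=Y+\sigma Z$ and $G'=Y'+\sigma Z$ form an $({\rm Id}-(1-\sigma^2)P_E)$-pair. By $(b)$,
\begin{equation}\label{eq:big}
\E\Delta(G,G')\ge s/10 .
\end{equation}
Suppose that $\dim E\le\sigma^2p/(4k)$. Since $\E\|Y'-Y\|_2^2\le2\dim E$, we have $\|Y'-Y\|_2^2\le\sigma^2p/2$ except with probability $1/k$. Condition on $Y,Y'$ for which this holds and $\psi(Y)\le e^{-p}$. Then $\PP(\Delta(Y,G)>2\delta)\le1/k$. Moreover, $G'$ is the translate of $G$ by $Y'-Y$, so the Cauchy--Schwarz inequality for the Gaussian density ratio gives
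$$
\PP\big(\Delta(Y,G')>2\delta\big)\le\psi(Y)^{1/2}\exp\Big(\frac{\|Y'-Y\|_2^2}{2\sigma^2}\Big)\le e^{-p/4}\le\frac1k .
$$
Removing the conditioning, we find $\PP(\Delta(G,G')>4\delta)\le5/k$. Thus $\E\Delta(G,G')\le4\delta+20s/k<s/10$, which contradicts \eqref{eq:big}. It follows that
$$
\frac{2400s}\omega\ge\dim E>\frac{\sigma^2p}{4k}=\frac{c_1w^2}{36ks^2}.
$$
This is the third estimate in \eqref{eq:three}, and the proof of Theorem~\ref{thm:lower} is complete.
\endproof

\end{document}
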